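# A short proof of the Guralnick–Navarro–Tiep theorem on odd Sylow normalizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guralnick, Navarro and Tiep determined the non-abelian composition factors of a finite group whose Sylow $p$-normalizers have odd order. We give a shorter proof. By a theorem of Steinberg, the number of rational maximal tori of a group of Lie type is a power of the characteristic. So in non-defining characteristic every $p$-group of automorphisms fixes one of them. This reduces the main case of the theorem to a short lemma on centralizers in Weyl groups.

## 1. Introduction

We prove the following result, which is Theorem A of [GNT].

**Theorem.** *Let $X$ be a finite group and $p$ a prime. Suppose that the normalizer of a Sylow $p$-subgroup of $X$ has odd order. If $S$ is a non-abelian composition factor of $X$, then $p$ divides $|S|$, and either $S$ has cyclic Sylow $p$-subgroups or $S\cong \mathrm{PSL}_2(q)$ with $q=p^f\equiv 3 \pmod 4$.*

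### Previous work

Guralnick, Malle and Navarro [GMN] treated self-normalizing Sylow subgroups of odd order, and the Theorem was then proved in [GNT]. Xu and Zhou [XZ] obtained a version for odd Sylow automizers, which we do not reprove. Their argument follows and quotes [GNT], and I know of no independent proof of the Theorem.

The proof in [GNT] obtains $p\mid |S|$ from a separate consequence of the classification of finite simple groups [IMN, Theorem 3.4]. It removes many groups of Lie type using the reality theorems of Tiep and Zalesski [TZ]. Most of the work then lies in three propositions on non-defining characteristic, each with several subcases:

- For linear and unitary groups, it constructs Sylow subgroups stable under field automorphisms, and explicit involutions normalizing them.
- For orthogonal groups, it does the same and also computes spinor norms.
- For $E_6$ and ${}^2E_6$, it uses the subgroup $F_4(q)$, the maximal subgroups of maximal rank from [LSS], and the known Sylow $3$-normalizers.

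### What is new

The contribution of this note is the proof for groups of Lie type, which uses none of the ingredients just listed.

In non-defining characteristic, one counting argument (Section 7) and one lemma on Weyl groups (Section 6) replace the three propositions and the reality theorems. The argument does not distinguish between twisted and untwisted groups, or between diagonal, field and graph automorphisms. Small fields and the prime $3$ need no special treatment. The assertion $p\mid |S|$ is proved along the way. In defining characteristic, one involution handles all algebraic groups of rank at least two (Section 5).

Like [GNT], we use the classification of finite simple groups. The other inputs are the textbook facts stated in Section 4 and two finite lists: the non-real classes of prime order in the sporadic groups and the Tits group, and the six classes of elements of odd order in $W(E_6)$.

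### What is borrowed

The reduction in Lemma 2 and the argument for alternating groups are essentially those of [GNT], and we prove them in full. The latter argument and Lemma 1(d) also appear in [KMP].

It is classical that a Sylow subgroup of a finite reductive group in non-defining characteristic normalizes a maximal torus [SS, II.5.19]. The advantage of Steinberg's count is that it covers outer automorphisms at no extra cost. The cyclotomic arithmetic in Section 7 is standard in the Sylow theory of these groups; see [EM]. In defining characteristic, [GNT] and [XZ] also use involutions in a Cartan subgroup, found respectively by comparing $2$-ranks and type by type.

## 2. Reduction to almost simple groups

If $p=2$, then $X$ has odd order and is solvable by the Feit–Thompson theorem. **From now on $p$ is odd.** Let $\mathcal O$ be the class of finite groups whose Sylow $p$-normalizers have odd order. An element is *real* if it is conjugate to its inverse.

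**Lemma 1.** *Let $X\in\mathcal O$ and $P\in\mathrm{Syl}_p(X)$.*

(a) *Every quotient of $X$, and every subgroup of index prime to $p$, lies in $\mathcal O$.*

(b) *If $C\trianglelefteq X$ and $X$ induces only inner automorphisms on $C$, then $C\in\mathcal O$.*

(c) *$X$ has no central involution and no subgroup of index $2$.*

(d) *No element $z\neq1$ of $Z(P)$ is real in $X$.*

*Proof.* (a) For $K\trianglelefteq X$, the Frattini argument gives $N_{X/K}(PK/K)=N_X(P)K/K$. A subgroup of index prime to $p$ contains a Sylow $p$-subgroup of $X$.

(b) Put $D=C_X(C)$. Then $X=CD$ with both factors normal, so $P=(P\cap C)(P\cap D)$. Hence $N_C(P\cap C)\le N_X(P)$.

(c) A central involution would normalize $P$. A quotient of order $2$ would contradict (a).

(d) Otherwise $\{g\in X: z^g=z^{\pm1}\}$ would be a subgroup containing $P$ in which $C_X(z)$ has index $2$. This contradicts (a) and (c). ∎

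**Lemma 2.** *If $S$ is a non-abelian composition factor of $X\in\mathcal O$, then there is $G\in\mathcal O$ such that $S\le G\le \mathrm{Aut}(S)$ and $G/S$ is a $p$-group.*

*Proof.* Passing to a quotient, we may assume that $X$ has a normal subgroup $N=S_1\times\dots\times S_k$ with $S_i\cong S_1=S$. Let $P\in\mathrm{Syl}_p(X)$. Then $Q=P\cap N$ is the product of the groups $Q_i=P\cap S_i\in\mathrm{Syl}_p(S_i)$. Put $R=N_P(S)$. Since $R\cap S=Q_1$, we have $R\in\mathrm{Syl}_p(SR)$.

Suppose that an involution $t\in SR$ normalizes $R$. Then $t\in S$ and $[t,R]\le S\cap R=Q_1$. So $tQ$ is an $R$-fixed involution in the first factor of
$$N_N(Q)/Q=\prod_i N_{S_i}(Q_i)/Q_i .$$
The group $P$ permutes these factors, and $R$ is the stabilizer of the first. Thus distinct $P$-conjugates of $tQ$ lie in distinct factors, and their product is a $P$-fixed involution $uQ$. Now $u$ has even order and $[u,P]\le Q\le P$, contrary to $X\in\mathcal O$.

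Hence $SR\in\mathcal O$, and we take $G=SR/C_{SR}(S)$. ∎

For the rest of the paper, fix $S$ and $G$ as in Lemma 2, and fix $P\in\mathrm{Syl}_p(G)$. Thus $G=SP$.

## 3. Alternating groups, sporadic groups and the Tits group

For these groups $\mathrm{Out}(S)$ is a $2$-group, so $G=S$. As $|S|$ is even, $P\ne1$. Choose $z\in Z(P)$ of order $p$. By Lemma 1(d), $z$ is not real. We show that $|P|=p$.

Let $S=\mathrm{Alt}(n)$. Since $z$ is real in $\mathrm{Sym}(n)$, it commutes with no odd permutation. Two cycles of $z$ of the same odd length could be interchanged by an odd permutation commuting with $z$. So $z$ has only one $p$-cycle and at most one fixed point. Hence $n\le p+1$ and $|P|=p$.

Let $S$ be sporadic or ${}^2F_4(2)'$. If $p\ge17$, then $p^2\nmid|S|$. For $p\le13$, the character tables in [At] show that non-real elements of order $p$ occur only in the following cases.

| $p$ | $S$ |
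|---|---|
| $7$ | $M_{22},\ M_{23},\ M_{24},\ McL,\ J_4,\ He$ |
| $11$ | $M_{11},\ M_{12},\ M_{22},\ M_{23},\ HS,\ McL,\ Co_3,\ Fi_{22},\ Ly$ |

In each case $|P|=p$, except for $He$, where $|P|=7^3$. The non-real elements of order $7$ in $He$ have centralizers of order $1176$ or $49$. Neither number is divisible by $7^3$, so this case does not occur.

## 4. Standard facts on groups of Lie type

By the classification, we may now assume that $S=L/Z(L)$ with $L=\mathbf G^F$. Here $\mathbf G$ is a simple, simply connected algebraic group over $\overline{\mathbb F}_r$ for a prime $r$, the map $F$ is a Steinberg endomorphism, and $Z(L)=Z(\mathbf G)^F$. The Suzuki and Ree groups are included. Endomorphisms of $\mathbf G$ are always morphisms of algebraic groups.

For a maximal torus $\mathbf T$, let $Y(\mathbf T)$ be its cocharacter lattice. The Weyl group $W(\mathbf T)=N_{\mathbf G}(\mathbf T)/\mathbf T$ acts faithfully on $Y(\mathbf T)$. Let $\mathcal T$ be the set of $F$-stable maximal tori of $\mathbf G$.

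**(F1) Automorphisms** [GLS, §§1.15, 2.5]. Every automorphism of $S$ is induced by a bijective endomorphism of $\mathbf G$ commuting with $F$, which we call a *lift*. Two lifts of the same automorphism differ by a power of $F$. Consequently $G$ acts on $\mathcal T$ and on the set of $F$-stable Borel subgroups.

**(F2) Isogenies** [St, §11], [GLS, §1.15]. A bijective endomorphism $a$ of $\mathbf G$ stabilizing $\mathbf T$ permutes the root subgroups, say $a(\mathbf U_\alpha)=\mathbf U_{\alpha'}$. On $Y(\mathbf T)$ it satisfies $a(\alpha^\vee)=q_\alpha(\alpha')^\vee$, where $q_\alpha\ge 1$ is a power of $r$. If all roots have the same length, then $q_\alpha$ does not depend on $\alpha$.

**(F3) Borel subgroups** [MT, §§21, 24]. There are pairs $\mathbf T\le\mathbf B$ consisting of an $F$-stable maximal torus and an $F$-stable Borel subgroup, and $L$ is transitive on these pairs. The group $R_u(\mathbf B)^F$ is a Sylow $r$-subgroup of $L$.

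**(F4) Maximal tori** [C2, §§3.2–3.3]. For $\mathbf T\in\mathcal T$ we have
$$\mathbf T^F\cong Y(\mathbf T)/(F-1)Y(\mathbf T),\qquad N_L(\mathbf T)/\mathbf T^F= W(\mathbf T)^F.$$
The rule $g\mathbf Tg^{-1}\mapsto g^{-1}F(g)\mathbf T$ induces a bijection from the $L$-orbits on $\mathcal T$ to the classes of $W(\mathbf T)$ under the relation $v\sim y^{-1}vF(y)$, $y\in W(\mathbf T)$.

**(F5) Steinberg's count** [St, §14], [C2, Theorem 3.4.1]. We have $|\mathcal T|=(|L|_r)^2$. In particular, $|\mathcal T|$ is a power of $r$.

**(F6) Root systems** [Bo, Ch. VI and Plates]. Let $W$ be the Weyl group of an irreducible reduced root system. Then $Z(W)=\{\pm1\}$ unless the type is $A_{n-1}$ with $n\ge3$, $D_n$ with $n\ge5$ odd, or $E_6$. In these three cases $-1\notin W$, and the automorphism group of the root system is $W\times\{\pm1\}$.

## 5. Defining characteristic

**Proposition 3.** *If $p=r$, then $S\cong\mathrm{PSL}_2(q)$ with $q=p^f\equiv3\pmod4$.*

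*Proof.* Take $\mathbf T\le\mathbf B$ as in (F3). Let $U\in\mathrm{Syl}_p(S)$ be the image of $R_u(\mathbf B)^F$, and let $H$ be the stabilizer of the pair $(\mathbf T,\mathbf B)$ in $G$. Then $H$ normalizes $U$, and $G=SH$ by (F3). So $UH$ has index prime to $p$ in $G$, and $UH/U\in\mathcal O$.

Let $\Delta$ be the set of simple roots determined by $\mathbf B$, and put
$$t=\prod_{\alpha\in\Delta}\alpha^\vee(-1)\in\mathbf T .$$
Then $t^2=1$. A bijective endomorphism stabilizing $\mathbf T$ and $\mathbf B$ permutes the simple root subgroups. Since $r$ is odd, it fixes $t$ by (F2). Applying this to $F$ and to lifts of elements of $H$, we see that $t\in L$ and that its image $\bar t\in S$ lies in $Z(H)$.

Suppose that $|\Delta|\ge2$. The Dynkin diagram has an end node $\beta$ that is not longer than its neighbour $\gamma$. Then $\langle\beta,\gamma^\vee\rangle=-1$, so $\beta(t)=(-1)^{2-1}=-1$. Hence $t\notin Z(\mathbf G)$, and $\bar tU$ is a central involution of $UH/U$. This contradicts Lemma 1(c).

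Thus $S\cong\mathrm{PSL}_2(q)$ with $q=p^f$. The group $N_G(U)/U\in\mathcal O$ has the cyclic normal subgroup $N_S(U)/U$ of order $(q-1)/2$. An involution in this subgroup would be central, so $(q-1)/2$ is odd. ∎

## 6. A lemma on Weyl groups

Write $\chi_w(\lambda)$ for the characteristic polynomial of a Weyl group element $w$ in the reflection representation. It is a product of cyclotomic polynomials $\Phi_d$, and $\chi_{w^{-1}}=\chi_w$. Fixed points of permutations count as cycles of length one.

**Lemma 4.** *Let $W$ have type $A_{n-1}$, type $D_n$ with $n$ odd, or type $E_6$. Let $w\in W$, and suppose that $C=C_W(w)$ lies in $\mathcal O$.*

(a) *In type $A_{n-1}$, the cycles of $w\in\mathrm{Sym}(n)$ have distinct lengths, and $C$ is the direct product of the cyclic groups they generate.*

(b) *In the other two types, $C=\langle w\rangle$ and $\chi_w$ has no repeated root.*

*In particular, if $w$ has order prime to $p$, then so does $C$.*

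*Proof.* By Lemma 1(c), the element $w\in Z(C)$ has odd order, and every element of $C$ has determinant $1$.

*Type $A_{n-1}$.* Two cycles of the same odd length would be interchanged by an odd permutation in $C$. So the lengths are distinct, which gives (a).

*Type $D_n$.* Write $W=E\rtimes\mathrm{Sym}(n)$, where $E$ consists of the sign changes of an even number of coordinates. By the Schur–Zassenhaus theorem in $E\langle w\rangle$, we may conjugate $w$ into $\mathrm{Sym}(n)$. Then $C=C_E(w)\rtimes C_{\mathrm{Sym}(n)}(w)$. As above, the cycles of $w$ have distinct odd lengths. If there were at least two cycles, changing the signs of all coordinates in two of them would give a central involution of $C$. So $w$ is an $n$-cycle. As $n$ is odd, $C_E(w)=1$. Hence $C=\langle w\rangle$ and $\chi_w=\lambda^n-1$.

*Type $E_6$.* There are six classes of elements of odd order [C1, Table 9]. They are represented by the identity, the Coxeter elements of subsystems $A_2$, $2A_2$, $A_4$ and $3A_2$, and an element of order $9$.

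The first four commute with a reflection, because $E_6$ has subsystems $3A_2$ and $A_4+A_1$. The fifth has centralizer $3^{1+2}{:}\mathrm{SL}_2(3)$ [At, p. 26]. This group is not in $\mathcal O$, because its quotient $\mathrm{SL}_2(3)$ has a central involution. So $w$ lies in the last class, for which $|C|=9$ and $\chi_w=\Phi_9$. ∎

## 7. Non-defining characteristic

**Proposition 5.** *If $p\ne r$, then $p$ divides $|S|$ and $S$ has cyclic Sylow $p$-subgroups.*

*Proof.* For $\mathbf T\in\mathcal T$, let $\Gamma(\mathbf T)$ be the stabilizer of $\mathbf T$ in $G$, taken modulo the image of $\mathbf T^F$ in $S$. By (F4), $W(\mathbf T)^F$ is a normal subgroup of $\Gamma(\mathbf T)$. An element of the stabilizer acts on this subgroup in the same way as its lifts. Lemma 1(a) gives
$$\Gamma(\mathbf T)\in\mathcal O\quad\text{whenever the $G$-orbit of $\mathbf T$ has length prime to $p$.}\tag{1}$$

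**Step 1: A fixed torus.** By (F5), $p\nmid|\mathcal T|$. So $P$ fixes some $\mathbf T_0\in\mathcal T$, and $\Gamma(\mathbf T_0)\in\mathcal O$. Put $W=W(\mathbf T_0)$ and $Y=Y(\mathbf T_0)$.

If $Z(W)=\{\pm1\}$, then every automorphism of $W$ fixes $-1$. So $-1$ lies in $W^F$ and is a central involution of $\Gamma(\mathbf T_0)$, contrary to Lemma 1(c). Therefore $W$ has one of the three types listed in (F6).

**Step 2: The orbits of $G$ on $\mathcal T$.** Let $a$ be a bijective endomorphism of $\mathbf G$ stabilizing some $\mathbf T\in\mathcal T$. By (F2) and (F6), it acts on $Y(\mathbf T)$ as $\pm r^k w_a$, for some $k\ge0$ and $w_a\in W(\mathbf T)$. Hence it acts on $W(\mathbf T)$ as conjugation by $w_a$. In particular, $W(\mathbf T)^F$ is the centralizer of $w_F$. If $a$ commutes with $F$, then $w_a$ lies in this centralizer. Thus
$$\Gamma(\mathbf T)\text{ induces only inner automorphisms on }W(\mathbf T)^F.\tag{2}$$

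Write the action of $F$ on $Y$ as $xc$, where $c\in W$ and the integer $x$ is plus or minus a power of $r$. Let $\mathbf T=g\mathbf T_0g^{-1}\in\mathcal T$, and let $v\in W$ be the image of $g^{-1}F(g)$. Conjugation by $g$ identifies the action of $F$ on $Y(\mathbf T)$ with the action of $xw$ on $Y$, where $w=vc$. We say that $\mathbf T$ has *type* $w$.

For $y\in W$ we have $y^{-1}vF(y)\,c=y^{-1}wy$. So by (F4), types give a bijection between the $S$-orbits on $\mathcal T$ and the conjugacy classes of $W$. Let $\mathcal T_w$ be the orbit of type $w$.

A lift $a$ of an element of $P$ stabilizes $\mathbf T_0$, and the corresponding $w_a\in W$ commutes with $c$. The torus $a(\mathbf T)=a(g)\mathbf T_0a(g)^{-1}$ has type $a(v)c=w_aww_a^{-1}$. Since $G=SP$, it follows that each $\mathcal T_w$ is also a $G$-orbit.

For $\mathbf T\in\mathcal T_w$ we have
$$\mathbf T^F\cong Y/(xw-1)Y,\qquad W(\mathbf T)^F\cong C_W(w).\tag{3}$$
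Hence $|\mathbf T^F|=|\det(xw-1)|=|\chi_w(x)|$, and
$$|\mathcal T_w|=\frac{|L|}{|\chi_w(x)|\,|C_W(w)|}.\tag{4}$$

Call $w$ *admissible* if $p\nmid|\mathcal T_w|$. Admissible elements exist, because $p\nmid|\mathcal T|$. By (1), (2), (3) and Lemma 1(b),
$$C_W(w)\in\mathcal O\quad\text{for every admissible }w.\tag{5}$$

As $W$ has a subgroup of index $2$, the identity is not admissible. So $p$ divides the length of the $S$-orbit $\mathcal T_1$. Therefore **$p$ divides $|S|$**.

**Step 3: The $p'$-part of an admissible element is admissible.** Let $u$ be the $p'$-part of $w$. Then $C_W(w)\le C_W(u)$. By (4), it suffices to show that the $p$-part of $\chi_w(x)$ divides $\chi_u(x)$.

We obtain $\chi_u$ from $\chi_w$ by replacing each factor $\Phi_{dp^i}$, where $p\nmid d$ and $i\ge1$, by $\Phi_d^{\,p^{i-1}(p-1)}$. These two polynomials are congruent modulo $p$. So it is enough to check that $p^2\nmid\Phi_{dp^i}(x)$.

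Put $b=x^{dp^{i-1}}$. Then $\Phi_{dp^i}(x)$ divides $1+b+\dots+b^{p-1}$. If $b\equiv1\pmod p$, this sum is congruent to $p$ modulo $p^2$, since $p$ is odd. Otherwise it is congruent to $1$ modulo $p$. In neither case is it divisible by $p^2$.

**Step 4: The Sylow subgroups are cyclic.** By Step 3, we may fix an admissible $w$ of order prime to $p$. By (5), Lemma 4 applies to $w$, so $p\nmid|C_W(w)|$. By (4), for $\mathbf T\in\mathcal T_w$ the abelian group $\mathbf T^F$ contains a Sylow $p$-subgroup $Q$ of $L$.

For any $p'$-element $v\in W$, let $m(v)$ be the multiplicity of $x$ as a root of $\chi_v$ modulo $p$. Since $v$ acts semisimply on $Y/pY$, this is the dimension of the cokernel of $xv-1$ on $Y/pY$. By (3), it is the $p$-rank of the group of $F$-fixed points of a torus of type $v$. Thus $Q$ has rank $m(w)$, and Sylow's theorem gives
$$m(v)\le m(w)\quad\text{for every $p'$-element }v\in W.\tag{6}$$
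It remains to show that $m(w)\le1$.

In types $D_n$ and $E_6$, Lemma 4(b) shows that $\chi_w$ divides $\lambda^{h}-1$, where $h$ is the order of $w$. This polynomial is separable modulo $p$, so $m(w)\le1$.

In type $A_{n-1}$, let $e$ be the multiplicative order of $x$ modulo $p$. A $p'$-element $v$ with cycle lengths $n_i$ has $\chi_v=(\lambda-1)^{-1}\prod_i(\lambda^{n_i}-1)$. Hence
$$m(v)=\#\{i: e\mid n_i\}-\delta,$$
where $\delta=1$ if $e=1$ and $\delta=0$ otherwise. Suppose that $w$ had a cycle of length $je$ with $j\ge2$. Cutting it into $j$ cycles of length $e$ would give a $p'$-element $v$ with $m(v)>m(w)$, contrary to (6). So every cycle length of $w$ that is divisible by $e$ equals $e$. The lengths are distinct by Lemma 4(a), so $m(w)\le1$.

Thus $Q$ is cyclic, and so is its image in $S$, which is a Sylow $p$-subgroup of $S$. ∎

Lemma 2, Section 3 and Propositions 3 and 5 together prove the Theorem. ∎
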